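\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\SQ{\mathbf{Q}}
\def\SC{\mathbf{C}}
\def\SZ{\mathbf{Z}}
\def\SP{\mathbf{P}}
\def\Sy{\mathfrak{S}}
\def\ord{\mathop{\rm ord}\nolimits}

\title{On rational cuspidal curves with five cusps on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moe conjectured that a rational cuspidal curve on a Hirzebruch surface has at most four cusps. We disprove the conjecture by giving three curves with five cusps. We also show that two of them are the only counterexamples among the curves whose cusps are all double points, and among the curves of degree at most four over the base of the ruling.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
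\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $p:\Sigma_e\rightarrow\SP^1$ be the Hirzebruch surface of degree $e\ge0$ over $\SC$. We write $F$ for a fiber of $p$ and $S$ for a section with $S^2=-e$. Let $C\subset\Sigma_e$ be an irreducible curve. By a \emph{cusp} we mean a singular point with only one branch, and $C$ is \emph{cuspidal} if it has no other singular points. We describe a cusp by its multiplicity sequence without the final 1's, and write $(m_k)$ for the sequence in which $m$ occurs $k$ times. Thus $(2_k)$ is the singularity $y^2=x^{2k+1}$, and $(2)$ is the ordinary cusp.

A rational cuspidal curve on $\SP^2$ has at most four cusps, by a theorem of Koras and Palka \cite{kp}. For Hirzebruch surfaces, Moe proved the upper bound 14 in \cite{moe2}, and constructed infinite series of rational cuspidal curves with four cusps in \cite{moe1}. In both papers she conjectured that a rational cuspidal curve on a Hirzebruch surface has at most four cusps. Topological restrictions on the cusps were obtained later in \cite{bm}. Our first result shows that the conjecture is false.

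\begin{theorem}\label{thm1}
There exist rational cuspidal curves $C_1$, $C_2$, $C_3$ with five cusps, as in the following table.
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{c|c|c|l}
Curve & Surface & Class & \multicolumn{1}{c}{Cusps} \\ \hline
$C_1$ & $\Sigma_0$ & $4S+4F$ & $(2_4),(2_2),(2),(2),(2)$ \\
$C_2$ & $\Sigma_1$ & $4S+6F$ & $(2_4),(2_2),(2),(2),(2)$ \\
$C_3$ & $\Sigma_0$ & $5S+5F$ & $(3_4),(2),(2),(2),(2)$
\end{tabular}
\end{center}
\end{theorem}

For instance, $C_3\subset\SP^1\times\SP^1$ is parameterized by
\[
t\mapsto\Bigl(t^3+\frac{18t}{t^2+3},\ t^3+\frac{18t}{t^2-3}\Bigr).
\]
We then determine all the counterexamples in two classes of curves.

\begin{theorem}\label{thm2}
Let $C\subset\Sigma_e$ be a rational cuspidal curve with at least five cusps. Suppose that one of the following conditions holds.
\begin{enumerate}
\item[\textnormal{(i)}] $CF\le4$.
\item[\textnormal{(ii)}] Every cusp of $C$ has multiplicity two.
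\end{enumerate}
Then the pair $(\Sigma_e,C)$ is isomorphic to $(\Sigma_0,C_1)$ or to $(\Sigma_1,C_2)$.
\end{theorem}

The curve $C_2$ is obtained by blowing up the node of a plane sextic with singularities $A_8+A_4+3A_2+A_1$. This sextic is known from the classification of sextics (\cite{ya,op,or}). To our knowledge, $C_1$ and $C_3$ have not appeared before. The elliptic K3 surface used in the proof of Theorem~\ref{thm2} belongs to the list of Miranda and Persson \cite{mp}. We do not classify the curves which satisfy neither (i) nor (ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $C$ be a rational curve on a smooth projective surface, with normalization $\nu:\SP^1\rightarrow C$. For $t\in\SP^1$, let $\delta(t)$ be the delta invariant of the branch of $C$ at $t$. For $t\ne t'$, let $i(t,t')$ be the local intersection number of the two branches, which is zero if $\nu(t)\ne\nu(t')$. The genus formula reads
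\begin{equation}\label{eq:genus}
p_a(C)=\sum_t\delta(t)+\sum_{\{t,t'\}}i(t,t').
\end{equation}
If two local coordinates have coprime orders $m$, $m'$ along a branch, then $\delta=(m-1)(m'-1)/2$. A branch with $\delta=1$ or $2$ is of type $(2)$ or $(2_2)$, respectively.

Now suppose that $C\subset\Sigma_e$ is singular. Put $H=S+\frac e2F$. Then $H^2=0$, $HF=1$ and $K_{\Sigma_e}\equiv-2H-2F$. We write
\[
C\equiv aH+nF,
\]
where $a=CF$ and $n\in\frac12\SZ$. We have
\begin{equation}\label{eq:class}
p_a(C)=(a-1)(n-1),\qquad CS=n-\frac{ae}{2}\ge0.
\end{equation}
The morphism $\varphi=p\circ\nu$ has degree $a$. Let $\varepsilon(t)$ be its ramification index at $t$. It is at least the multiplicity of the branch, and the Hurwitz formula gives
\begin{equation}\label{eq:hur}
\sum_t(\varepsilon(t)-1)=2a-2.
\end{equation}

\subsection{The Pl\"ucker formula}
Assume that $a=4$ and $e\le2$. Let $\Lambda=|S+F|$ if $e\le1$, and $\Lambda=|S+2F|$ if $e=2$. Put $r=\dim\Lambda$. No member of $\Lambda$ contains $C$, so $\nu^{\ast}\Lambda$ also has dimension $r$. Let $o_0<\cdots<o_r$ be its vanishing orders at $t$, and put $w(t)=\sum_i(o_i-i)\ge0$.

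\begin{lemma}\label{lem:pl}
The following assertions hold.
\begin{enumerate}
\item[\textnormal{(i)}]
If $e=0$ or $2$, then $\sum_tw(t)=4(n+1)$. At a branch of type $(2_k)$ we have $w\ge3$, $5$, $6$ for $k=1$, $k=2$, $k\ge3$, respectively.
\item[\textnormal{(ii)}]
If $e=1$, then $\sum_tw(t)=3n$. At a branch of type $(2_k)$ we have $w\ge2$, $3$ for $k=1$, $k\ge2$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be the degree of $\nu^{\ast}\Lambda$. We have $(r,d)=(3,n+4)$ in (i) and $(r,d)=(2,n+2)$ in (ii). The Pl\"ucker formula on $\SP^1$ says that $\sum_tw(t)=(r+1)(d-r)$. At a branch of type $(2_k)$, the $o_i$ are distinct elements of the semigroup generated by $2$ and $2k+1$. This gives the lower bounds.
\end{proof}

\subsection{The cross-ratio of the points on a fiber}\label{sec:j}
Assume that $a=4$ and that $C$ is cuspidal. Then $n$ is an integer. Let $u$ be a coordinate on the base of $p$. In fiber coordinates $(z_0:z_1)$, the curve $C$ is defined by a binary quartic $\sum_ic_iz_0^{4-i}z_1^i$, where $c_i$ is a form of degree $n+(i-2)e$ on the base. Let $I$, $J$ be the classical invariants of this quartic and $\Delta=I^3-27J^2$ its discriminant. They are forms of degrees $2n$, $3n$ and $6n$. If $\lambda$ is a cross-ratio of the four roots, then
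\begin{equation}\label{eq:j}
j:=\frac{I^3}{\Delta}=1+\frac{27J^2}{\Delta}=\frac{4(\lambda^2-\lambda+1)^3}{27\lambda^2(\lambda-1)^2}.
\end{equation}

Since $\nu$ is injective, the multiplicities of the roots over $u$ are the numbers $\varepsilon(t)$, $t\in\varphi^{-1}(u)$. Both invariants of a quartic vanish if and only if it has a root of multiplicity at least three. Hence
\begin{equation}\label{eq:IJ}
I(u)=J(u)=0\iff\varepsilon(t)\ge3\text{ for some }t\in\varphi^{-1}(u).
\end{equation}
The order of the discriminant is given by
\begin{equation}\label{eq:disc}
\ord_u\Delta=\sum_{t\in\varphi^{-1}(u)}(2\delta(t)+\varepsilon(t)-1).
\end{equation}
Finally, if $j$ has degree $N>0$, then the Hurwitz formula yields the well-known inequality
\begin{equation}\label{eq:abc}
\#\,j^{-1}(\{0,1,\infty\})\ge N+2.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
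\section{Proof of Theorem~\ref{thm1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For each curve we give a parameterization, and find enough singularities to exhaust the right-hand side of (\ref{eq:genus}).

\subsection{The curve $C_1$}\label{sec:c1}
Let $\gamma$, $\gamma'$ be the roots of $\gamma^2-5\gamma+10=0$. Put
\[
q_\gamma=t^2+\gamma t+\tfrac52(\gamma-1),\qquad
x_\gamma=\frac{t^2(t^2+(\gamma+2)t+3\gamma)}{q_\gamma}+\frac{3\gamma-5}{2}.
\]
Let $C_1$ be the image of $(x_\gamma,x_{\gamma'}):\SP^1\rightarrow\SP^1\times\SP^1$. By differentiating, we get
\begin{equation}\label{eq:dx}
\frac{dx_\gamma}{dt}=\frac{2t\,h(t)\,(t+2\gamma-5)}{q_\gamma^2},\qquad h(t)=t^3+6t^2+15t+15.
\end{equation}
The cubic $h$ is irreducible over $\SQ$ by Eisenstein's criterion. So the numerator of (\ref{eq:dx}) has five distinct roots. A common root of the numerator and the denominator of $x_\gamma$ would be a multiple root of it. Hence $x_\gamma$ has degree four. It has six simple ramification points, namely $0$, $\infty$, the roots of $h$, and $5-2\gamma$. Exactly five of them are shared with $x_{\gamma'}$.

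We show that the parameterization is birational. Let $g$ be the induced map from $\SP^1$ to the normalization of $C_1$. Its degree divides four. If $\deg g=4$, then $x_\gamma$ and $x_{\gamma'}$ have the same ramification points, which is not the case. If $\deg g=2$, then the ramification points of each of the two functions are the two ramification points of $g$, together with two unramified fibers of $g$. The number of the shared points is then even, which is again not the case. Thus $\deg g=1$. It follows that $C_1\in|4S+4F|$ and $p_a(C_1)=9$.

Both functions are ramified at the roots of $h$, so $\delta\ge1$ at these three points. We have
\[
\tfrac52(\gamma-1)(\gamma+2)=15\gamma-30=3\gamma^2.
\]
This means that the expansion of $x_\gamma$ at $t=0$ has no term of order three. The same holds for $x_{\gamma'}$. Therefore the branch at $0$ is singular but is not an ordinary cusp, and $\delta(0)\ge2$.

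For the branch at $\infty$ we use the identities
\[
x_\gamma=t^2+2t-\frac{10t+\frac54(25-7\gamma)}{q_\gamma},\qquad
x_{\gamma'}=x_\gamma-\frac{c}{v},
\]
where $c=\frac{75}{4}(\gamma-\gamma')\ne0$ and
\[
v=\frac{q_\gamma q_{\gamma'}}{t^2+3t+3}=t^2+2t+\frac{17}{2}+\frac{6(t+2)}{t^2+3t+3}.
\]
They show that $v=x_\gamma+\frac{17}2+16t^{-1}+O(t^{-2})$, and hence that
\[
x_{\gamma'}=x_\gamma-\frac{c}{x_\gamma+17/2}+16ct^{-5}+O(t^{-6}).
\]
So $1/x_{\gamma'}$ differs from a power series in $1/x_\gamma$ by $-16ct^{-9}+O(t^{-10})$. Since $1/x_\gamma$ has order two, the branch is of type $(2_4)$ and $\delta(\infty)=4$.

We have $1+1+1+2+4=p_a(C_1)$. By (\ref{eq:genus}), the above inequalities are equalities, the parameterization is injective, and all the other branches are smooth. Hence $C_1$ has the required cusps and no other singular points.

\subsection{The curve $C_2$}
Let $\Gamma\subset\SP^2$ be the image of $(f_0:f_1:f_2)$, where
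\[
f_0=1+3t+3t^2,\quad f_1=t^2(1+t-3t^2),\quad f_2=t^4(1-t-t^2).
\]
Put $x=f_1/f_0$, $y=f_2/f_0$ and $k(t)=3t^3+3t^2-1$. We have
\[
\frac{dx}{dt}=-\frac{2t(3t+1)k(t)}{f_0^2},\qquad
\frac{dy}{dt}=-\frac{4t^3(t+1)k(t)}{f_0^2}.
\]
The cubic $k$ is irreducible over $\SQ$. Thus it has three distinct roots, none of which is a root of $f_0$, and $\delta\ge1$ at each of them.

We next use the identity
\[
\frac{y}{x^2}=\frac{f_0f_2}{f_1^2}=1+\frac{4t^2(1-3t^2)}{(1+t-3t^2)^2}.
\]
At $t=0$ it gives
\[
y=x^2+4x^3+24x^4+8t^9+O(t^{10}).
\]
So $t$ is a primitive parameter of a branch of type $(2_4)$. No other value of $t$ is mapped to $(1:0:0)$. Hence the parameterization is birational and $\Gamma$ is a sextic. At $t=\infty$ we take the coordinates $\xi=f_1/f_2$ and $\eta=f_0/f_2$. The order of $\xi$ is two, and the same identity gives
\[
\eta/\xi^2=-\tfrac13-\tfrac89t^{-1}+O(t^{-2}).
\]
This branch is of type $(2_2)$. Finally, both roots of $9t^2-3t-1$ are mapped to the point $Q=(486:27:2)$.

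We have $1+1+1+4+2+1=10=p_a(\Gamma)$. By (\ref{eq:genus}), the point $Q$ is an ordinary node, and the other singular points of $\Gamma$ are five cusps of the required types. Let $C_2\subset\Sigma_1$ be the strict transform of $\Gamma$ under the blow-up at $Q$. It is cuspidal, and its class is $6(S+F)-2S=4S+6F$.

\subsection{The curve $C_3$}
Let $C_3$ be the image of $(x,y):\SP^1\rightarrow\SP^1\times\SP^1$, where
\[
x=t^3+\frac{18t}{t^2+3},\qquad y=t^3+\frac{18t}{t^2-3}.
\]
Both functions have degree five, and
\[
\frac{dx}{dt}=\frac{3(t^2+6)(t^4+3)}{(t^2+3)^2},\qquad
\frac{dy}{dt}=\frac{3(t^2-6)(t^4+3)}{(t^2-3)^2}.
\]
Their ramification points are not the same. Since five is a prime, the parameterization is birational. Thus $C_3\in|5S+5F|$ and $p_a(C_3)=16$.

We have $\delta\ge1$ at the four roots of $t^4+3$. At $t=\infty$, we have $1/x=t^{-3}-18t^{-7}+O(t^{-9})$ and
\[
y-x=\frac{108t}{t^4-9}=\frac{108}{x}+2916t^{-7}+O(t^{-9}).
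\]
So $1/y$ differs from a power series in $1/x$ by $-2916t^{-13}+O(t^{-15})$. This gives local coordinates of orders $3$ and $13$. The branch is of type $(3_4)$, and $\delta(\infty)=12$. Since $4+12=p_a(C_3)$, it follows from (\ref{eq:genus}) that $C_3$ has the required cusps and no other singular points. This proves Theorem~\ref{thm1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm2}}\label{sec:four}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we treat the case (i). Let $C\subset\Sigma_e$ be a rational cuspidal curve with $a\le4$ and with at least five cusps. Each cusp gives a ramification point of $\varphi$. By (\ref{eq:hur}), we have $a=4$, and the ramification indices are either $2,2,2,2,2,2$ or $3,2,2,2,2$. We will determine $j$, and then recover $C$ from it.

\begin{lemma}\label{lem:three}
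Let $C'$ be a rational cuspidal curve with $a=4$ and $n=3$ whose cusps are double points. Then $C'$ has at most four cusps. If it has four, then no fiber meets $C'$ with multiplicity three at a smooth point.
\end{lemma}
\begin{proof}
By (\ref{eq:class}), we have $e\le1$, and the cusps $(2_{k_i})$ satisfy $\sum k_i=6$. We apply Lemma~\ref{lem:pl}.

Suppose $e=0$, so that $\sum w=16$. Five or more cusps would contribute at least $17$. Four cusps have $(k_i)=(1,1,1,3)$ or $(1,1,2,2)$, and contribute at least $15$. At a smooth point with $\varepsilon=3$, the orders of $\nu^{\ast}\Lambda$ are $0,1,3,4$. Such a point contributes $2$, which is too much.

Suppose $e=1$, so that $\sum w=9$. Five or more cusps would contribute at least $10$, and four cusps contribute at least $9$. At a point with $\varepsilon=3$, a member $S+F$ of $\Lambda$ vanishes to order at least three. Such a point has $w\ge1$, which is again too much.
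\end{proof}

\begin{lemma}\label{lem:simple}
All the ramification points of $\varphi$ are simple.
\end{lemma}
\begin{proof}
Suppose that $\varepsilon(t_0)=3$. The four other ramification points are then double cusps $(2_{k_1}),\ldots,(2_{k_4})$. The fiber $F_0$ through $P=\nu(t_0)$ meets $C$ at one more point, transversally. Choose local coordinates $(u,z)$ at $P$ such that $p$ is given by $u$ and $C$ by
\[
u=\tau^3,\qquad z=c\tau^\beta+O(\tau^{\beta+1}),\qquad c\ne0,\ 3\nmid\beta.
\]
If $\beta>3$, blow up $P$ and contract the strict transform of $F_0$. Since $C$ is not tangent to $F_0$ at $P$, the two branches meet the new fiber at different points. So the new curve is cuspidal. The morphism $\varphi$ and the four double cusps are unchanged, while $\beta$ decreases by three. By repeating this, we obtain a curve $C'$ with $\beta\in\{1,2\}$. In the rest of the proof, the notation refers to $C'$.

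As $u\rightarrow0$, three points of $C'$ on the fiber are asymptotic to $c\omega^i\tau^\beta$ ($i=0,1,2$), where $\omega$ is a primitive cube root of unity. The fourth point stays away from them. Hence $\lambda^2-\lambda+1\rightarrow0$, and $j(0)=0$. By (\ref{eq:IJ}) and (\ref{eq:disc}), we have $\ord_0\Delta=2\beta$, and $j$ has at most four poles. Its degree is
\[
N=\sum_{i=1}^4(2k_i+1)=6n-2\beta.
\]
In particular $N\ge12$. Away from $u=0$, the zeros of $j$ have orders divisible by three, and those of $j-1$ have even orders. Therefore (\ref{eq:abc}) gives
\[
N+2\le4+\Bigl(1+\frac{N-1}3\Bigr)+\frac N2,
\]
that is, $N\le16$. It follows that $n=3$. If $\beta=2$, then $C'$ has five double cusps. If $\beta=1$, then it has four double cusps and a smooth point with $\varepsilon=3$. Both cases contradict Lemma~\ref{lem:three}.
\end{proof}

In particular, all the cusps of $C$ are double points.

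\begin{lemma}\label{lem:poles}
We have $n=4$. The morphism $\varphi$ has six distinct branch points, and the orders of $\Delta$ at them are
\[
(1,3,3,3,3,11),\quad(1,3,3,3,5,9)\quad\text{or}\quad(1,3,3,3,7,7).
\]
\end{lemma}
\begin{proof}
Let $b\le6$ be the number of the branch points. By (\ref{eq:IJ}), the forms $I$ and $J$ have no common zero. So $j$ has degree $6n$ and has $b$ poles. From (\ref{eq:abc}) we get $6n+2\le b+2n+3n$, that is, $n\le b-2$. On the other hand, $3(n-1)=p_a(C)\ge5$, and $n\ne3$ by Lemma~\ref{lem:three}. Thus $n=4$ and $b=6$.

By (\ref{eq:class}), we have $e\le2$, and the cusps $(2_{k_i})$ satisfy $\sum k_i=9$. By Lemma~\ref{lem:pl}, $\sum w=20$ if $e\ne1$, and $\sum w=12$ if $e=1$. If there were six cusps, they would contribute at least $21$ and $13$, respectively. The same would be true for five cusps of which at most two are ordinary. Hence there are exactly five cusps, and at least three of them are ordinary. This leaves
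\[
(k_i)=(1,1,1,1,5),\ (1,1,1,2,4),\ (1,1,1,3,3).
\]
The assertion now follows from (\ref{eq:disc}).
\end{proof}

The next proof uses the discriminant group in the same way as \cite{mp}. We refer to \cite{ss} for the standard facts on elliptic surfaces.

\begin{lemma}\label{lem:j}
Up to an automorphism of the base, the function $j$ does not depend on $C$.
\end{lemma}
\begin{proof}
The forms $I$ and $J$ are coprime, of degrees $8$ and $12$. So the equation $y^2=4x^3-Ix-J$ defines an elliptic K3 surface $Y$. Its singular fibers are of types $\mathrm{I}_{m_1},\ldots,\mathrm{I}_{m_6}$, where $(m_i)$ is one of the sequences in Lemma~\ref{lem:poles}. Let $T\subset\mathrm{NS}(Y)$ be the lattice generated by the zero section and the components of the fibers. It has rank $2+\sum(m_i-1)=20$ and discriminant group $\bigoplus_i\SZ/m_i\SZ$. The quotient $\mathrm{NS}(Y)/T$ is finite and is isomorphic to the group of the sections.

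The discriminant group of $\mathrm{NS}(Y)$ is isomorphic to that of the transcendental lattice, which has rank two. So it is generated by two elements. The $3$-part of the discriminant group of $T$ needs at least three generators. Therefore the index of $T$ is divisible by three, and $Y$ has a section of order three.

This section is disjoint from the zero section. By moving it to $(0,0)$ and its tangent to $y=0$, we bring the equation to the form
\[
y^2+Axy+By=x^3,
\]
where $A$, $B$ are forms of degrees $2$, $6$. Then $\Delta$ is a constant multiple of $B^3(A^3-27B)$. The two factors are coprime, since $Y$ has no additive fibers. Thus some of the $m_i$ are divisible by three and add up to $18$. This happens only for $(1,3,3,3,5,9)$. Hence $B$ has zeros of orders $3,1,1,1$, and $A^3-27B$ has zeros of orders $5,1$.

Put the triple zero of $B$ at $u=0$ and the zero of order five at $u=\infty$. By rescaling $x$ and $y$, we may assume $A=1+\alpha_1u+\alpha_2u^2$. The polynomial $A^3-27B$ has degree one, and $u^3$ divides $B$. By comparing the terms of degree at most two, we find
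\[
A^3-27B=1+3\alpha_1u,\qquad\alpha_1\ne0,\qquad\alpha_2=-\alpha_1^2.
\]
After rescaling $u$, we have $A=1+u-u^2$ and $27B=A^3-1-3u$. These determine $j$.
\end{proof}

\begin{proposition}\label{prop:three}
Up to isomorphism, there are at most three triples $(\Sigma_e,C,p)$ such that $C$ is a rational cuspidal curve with $CF\le4$ and with at least five cusps.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:j}, we may fix $j$.

We first show that there are at most three possible coverings $\varphi$. The count is the one underlying Recillas' construction \cite{re}. The branch points of $\varphi$ are the six poles of $j$. Its monodromy is given by six transpositions with product one. They act transitively, so they generate $\Sy_4$. Write $\Sy_4=V\rtimes\Sy_3$, where $V$ is the Klein four-group. The subgroup $V$ is the stabilizer of $\lambda$, and the field $\SC(u,\lambda)$ is determined by $j$ through (\ref{eq:j}). So, after a conjugation, the images of the six transpositions in $\Sy_3$ are fixed transpositions $\sigma_1,\ldots,\sigma_6$. These generate $\Sy_3$, and their product is one.

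Let $V_i\subset V$ be the subgroup of order two which commutes with $\sigma_i$. The transpositions of $\Sy_4$ lying over $\sigma_i$ are the $v_i\sigma_i$ with $v_i\in V_i$. Put $g_i=\sigma_1\cdots\sigma_{i-1}$. The product $v_1\sigma_1\cdots v_6\sigma_6$ is the image of $(v_i)$ under the homomorphism
\[
V_1\times\cdots\times V_6\rightarrow V,\qquad(v_i)\mapsto\prod_ig_iv_ig_i^{-1}.
\]
The transpositions $g_i\sigma_ig_i^{-1}$ also generate $\Sy_3$. Hence the subgroups $g_iV_ig_i^{-1}$ are not all equal, and the homomorphism is surjective. Thus there are $2^6/4=16$ lifts with product one. The group $V$ acts freely on them by conjugation, because no nontrivial element of $V$ commutes with $\Sy_3$. One of the four orbits contains $(\sigma_i)$ itself, which is not transitive. At most three coverings remain.

We next show that $j$ and $\varphi$ determine the triple. Let $C$, $C'$ be two curves with the same $j$ and the same $\varphi$. Let $M/\SC(u)$ be the Galois closure of the extension defined by $\varphi$. The curves give points $z_1,\ldots,z_4$ and $z_1',\ldots,z_4'$ of $\SP^1(M)$, which the Galois group $\Sy_4$ permutes in the same way. Let $\lambda$, $\lambda'$ be their cross-ratios. By (\ref{eq:j}), $\lambda'=g(\lambda)$ for an element $g$ of the group $G\cong\Sy_3$ generated by $\lambda\mapsto1-\lambda$ and $\lambda\mapsto1/\lambda$. Each element of $\Sy_4$ transforms $\lambda$ and $\lambda'$ by the same element of $G$, and every element of $G$ occurs in this way. As $\lambda$ is not constant, $g$ is central in $G$. Hence $\lambda'=\lambda$.

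There is thus a unique element of $\mathrm{PGL}_2(M)$ which sends $z_i$ to $z_i'$ for all $i$. It is Galois invariant by the uniqueness. So it defines a birational map of the two ruled surfaces over the base, taking $C$ to $C'$. At each place of $M$, three of the $z_i$ have distinct specializations. The $z_i'$ with the same indices also have distinct specializations, since the coincidences are determined by $\varphi$. Therefore the map is an isomorphism near every fiber.
\end{proof}

The curve $C_2$ and the curve $C_1$ with each of the two rulings of $\Sigma_0$ give three such triples. It remains to check that the last two are not isomorphic. We use the notation of Section~\ref{sec:c1}. An isomorphism between them induces an automorphism of $\SP^1$ which preserves the types of the cusps. It fixes $0$ and $\infty$, so it has the form $t\mapsto ct$. It also permutes the roots of $h$, whose sum is not zero. Hence $c=1$. Then $x_\gamma$ and $x_{\gamma'}$ have the same ramification points, which contradicts (\ref{eq:dx}). By Proposition~\ref{prop:three}, these three triples are the only ones. This proves Theorem~\ref{thm2} in the case (i).

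%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm2} --- continued}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We turn to the case (ii). Let $(2_{k_1}),\ldots,(2_{k_s})$ be the cusps of $C$, where $s\ge5$. By Section~\ref{sec:four}, it is enough to derive a contradiction from the assumption that $C$ has degree at least five over the base of every ruling of $\Sigma_e$.

We have $a\ge5$. If $e=0$, then $n\ge5$ by the assumption. If $e\ge2$, then $n\ge5$ by (\ref{eq:class}). If $e=1$, then $C$ meets $S$ in at least two distinct points. Indeed, otherwise the contraction of $S$ would give a rational cuspidal plane curve with more than four cusps, contrary to \cite{kp}. Thus
\begin{equation}\label{eq:an}
a\ge5,\qquad n\ge5\ \text{ if }e\ne1,\qquad n\ge\frac a2+2\ \text{ if }e=1.
\end{equation}

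We use the logarithmic Bogomolov--Miyaoka--Yau inequality in the form of \cite[Theorem 0.1]{la}. It states that
\[
(K_X+D)^2\le3e_{\mathrm{orb}}(X,D)
\]
for a log canonical projective surface pair $(X,D)$ such that a multiple of $K_X+D$ is effective. We only need the case in which $D$ is reduced, $X\setminus D$ is smooth, and the pair is locally the quotient of a normal crossing pair by a finite group acting freely outside a point. The points of $D$ then have local orbifold Euler number zero. So $e_{\mathrm{orb}}(X,D)$ is the topological Euler number of $X\setminus D$.

\begin{lemma}\label{lem:bmy}
We have
\[
(a-3)(n-3)+\sum_{i=1}^s\Bigl(\frac32-\frac2{2k_i+1}\Bigr)\le8.
\]
\end{lemma}
\begin{proof}
At the $i$-th cusp, choose coordinates in which $C$ is given by $y^2=x^{2k_i+1}$. Let $\sigma:X\rightarrow\Sigma_e$ be the composite of the weighted blow-ups of the cusps with weights $(2,2k_i+1)$. Let $E_i$ be the exceptional curves and $\widetilde C$ the strict transform of $C$. Put $D=\widetilde C+\sum E_i$. Each $E_i$ contains two cyclic quotient singularities of $X$, and meets $\widetilde C$ transversally at a smooth point. The pair $(X,D)$ is log canonical and is of the kind described above. The Euler number of $X\setminus D=\Sigma_e\setminus C$ is $2$.

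We have
\[
K_X=\sigma^{\ast}K_{\Sigma_e}+\sum(2k_i+2)E_i,\qquad
\sigma^{\ast}C=\widetilde C+\sum(4k_i+2)E_i,
\]
and $E_i^2=-1/(4k_i+2)$. Hence
\[
K_X+D=\sigma^{\ast}\bigl(K_{\Sigma_e}+\tfrac12C\bigr)+\tfrac12\widetilde C+2\sum E_i.
\]
By (\ref{eq:an}), a multiple of $K_{\Sigma_e}+\frac12C\equiv(\frac a2-2)H+(\frac n2-2)F$ is effective. So the inequality applies, and gives
\[
(K_X+D)^2=2(a-2)(n-2)-\sum_i\frac{(2k_i-1)^2}{4k_i+2}\le6.
\]
The lemma follows from
\[
\frac{(2k-1)^2}{4k+2}=k-\frac32+\frac2{2k+1},\qquad\sum_ik_i=(a-1)(n-1).\qedhere
\]
\end{proof}

Each term of the sum in Lemma~\ref{lem:bmy} is at least $5/6$. Thus $(a-3)(n-3)\le23/6<4$. By (\ref{eq:an}), we obtain $e=1$, $a=5$ and $n=9/2$. Then $CS=2$. The contraction of $S$ maps $C$ to a plane curve $\Gamma$ of degree seven, whose singular points are one ordinary node and the $s$ cusps.

The sum in Lemma~\ref{lem:bmy} is now at most $5$. A term with $k_i\ge2$ is at least $11/10$, and $5/6+4\cdot11/10>5$. So $\Gamma$ has two ordinary cusps $P_1$, $P_2$. Let $L$ be the line through them, and put $R=\Gamma+L$.

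The local intersection number of $\Gamma$ and $L$ is $2$ or $3$ at $P_1$ and $P_2$. Hence it is at most $3$ at every point, and $\Gamma\cap L$ consists of at most five points. It follows that $R$ has multiplicity at most three, and that no triple point remains on its strict transform after one blow-up. In other words, $R$ has only simple singularities (\cite[II.8]{bhpv}). The sum of their delta invariants is $p_a(\Gamma)+\Gamma L=22$. If $r_P$ is the number of the branches of $R$ at $P$, then
\[
\sum_P(r_P-1)=1+\#(\Gamma\cap L)\le6.
\]
By Milnor's formula, the total Milnor number $\mu$ of $R$ satisfies $\mu\ge2\cdot22-6=38$.

We finish with the usual Hodge-theoretic bound for double planes (cf.~\cite{pe}). Let $Z$ be the minimal resolution of the double covering of $\SP^2$ branched along the octic $R$. Since $R$ has only simple singularities, $Z$ has $q=0$, $p_g=3$ and Euler number $46$ (\cite[V.22]{bhpv}). So $h^{1,1}(Z)=38$. The exceptional curves span a negative definite subspace of dimension $\mu$ in $H^{1,1}(Z,\mathbf{R})$. Hence $\mu\le37$, which is a contradiction. This completes the proof of Theorem~\ref{thm2}.

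\end{document}
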